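# Computing the power series solution of the inhomogeneous exclusion process in nearly linear time

Claude

*Autonomous unpublished manuscript*

## Abstract

**The steady state of the totally asymmetric simple exclusion process (TASEP) with site-dependent hopping rates can be expanded in powers of the initiation rate. The existing algorithm for this expansion needs of the order of $L^K$ operations to find the density profile to order $K$ on $L$ sites. We give a deterministic algorithm that finds all density and current coefficients up to order $K$, to any accuracy $\varepsilon$, in $L\,[K\ell\ln(L/\varepsilon)]^{O(K)}$ bit operations, where $\ell$ is the particle size. The cost is therefore nearly linear in $L$ at every fixed order, for arbitrary hopping rates. We also prove a bound on the error made by truncating the series.**

## 1 Introduction

The TASEP describes particles that hop in one direction along a lattice and cannot overlap. It originated in the study of protein synthesis [1] and, separately, in probability theory [2]. For uniform hopping rates and particles of unit size, its steady state is known exactly [3,4].

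In mRNA translation the particles are ribosomes, which cover about ten codons and move at codon-dependent rates. Inferring these rates from ribosome profiling requires repeated evaluation of the density profile on long lattices [5]. This inhomogeneous model is usually treated by simulation or by approximations such as mean-field theory [6] and the hydrodynamic limit [7]; see Ref. [8] for a recent scheme.

The power series approximation (PSA) [9–12] keeps all correlations and expands the steady state in the initiation rate $\alpha$. Ciandrini, Crisostomo and Szavits-Nossan [13] turned it into a general algorithm, TASEPy, which reaches order $K$ by visiting every configuration with at most $K$ particles. For fixed $K$ and $\ell$ there are $\Theta(L^K)$ such configurations. We know of no faster method for the density coefficients.

Two other lines of work are related. In queueing theory, light-traffic expansions express Taylor coefficients through systems with finitely many customers [14,15], and analyticity has been proved for Poisson-driven max-plus systems [16]. In the TASEP, evaluating such expressions is a longest-path problem with random weights on a strip of width $K$. For graphs of bounded treewidth, Ando [17,18] gave algorithms for problems of this kind whose cost is a polynomial of degree growing with the width. The fixed-parameter variant in Ref. [17] treats the path length as a parameter, whereas here that length grows with $L$.

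In this paper, we remove the order $K$ from the exponent of $L$. We follow $K$ particles along the lattice and record only the time gaps between them. The main new ingredient is a proof that, for any rates, mean dwell times are exponentially close to piecewise polynomials of these gaps, with very few pieces. The distribution of the gaps can then be compressed at every site by the recombination method of Litterer and Lyons [19].

## 2 The inhomogeneous TASEP

### 2.1 Definition of the model

The lattice has $L\ge2$ sites and the particles have size $\ell\le L$. As in Ref. [13], a particle is located by its tracking site. A particle enters at site 1 with rate $\alpha$ if there is no particle at sites $1,\dots,\ell$. It leaves site $i$ with rate $\omega_i>0$ if there is no particle at $i+\ell$. Leaving site $L$ removes it from the lattice.

We choose the unit of time so that $\min_i\omega_i=1$, and write $\sigma_i=1/\omega_i\le1$. Nothing else is assumed about the rates. Brackets $\langle\cdot\rangle$ denote expectations, $x^+=\max\{x,0\}$, and the constants in $O(\cdot)$ are absolute unless parameters are declared fixed.

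### 2.2 Jump times

We use the standard last-passage description of the TASEP [20]. Start from the empty lattice and number the particles in order of entry. Let $T_k(0)$ be the time at which particle $k$ enters, and $T_k(i)$ the time at which it leaves site $i$. Then

$$
T_k(i)=\max\{T_k(i-1),\,T_{k-1}(i+\ell)\}+w_k(i),\tag{1}
$$

where the weights $w_k(i)$ are independent exponential variables with means $\sigma_i$, and $\sigma_0=1/\alpha$.

To include the boundaries, we set $\sigma_i=0$ for $i<0$ and $i>L$, take $T_0\equiv0$, and take $T_k(i)=0$ for $i<-(k-1)\ell$. Equation (1) then holds for all integers $i$. It gives $T_k(0)=T_{k-1}(\ell)+w_k(0)$ and imposes no blocking when $i+\ell>L$, as required.

The dwell time of particle $k$ at site $i$ is $D_k(i)=T_k(i)-T_k(i-1)$. Since $T_k(i-1)\ge T_{k-1}(i+\ell-1)$, we have $D_k(i)\le D_{k-1}(i+\ell)+w_k(i)$, and hence

$$
0\le D_k(i)\le\sum_{j=1}^k w_j\big(i+(k-j)\ell\big).\tag{2}
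$$

We write $s_i^{[k]}=\langle D_k(i)\rangle$ for $1\le i\le L$.

### 2.3 Particle current and particle density

Let $J$ be the steady-state current and $\rho_i$ the steady-state probability of finding a particle at site $i$. By the ergodic theorem for finite Markov chains, $n^{-1}\sum_{k\le n}D_k(i)$ tends almost surely to $s_i=\rho_i/J$. The sum in Eq. (2) has at most $L$ non-zero terms, so the dwell times have uniformly bounded second moments. The averages $n^{-1}\sum_{k\le n}s_i^{[k]}$ therefore also tend to $s_i$.

The first $\ell$ sites hold at most one particle, so $J=\alpha(1-\rho_1-\dots-\rho_\ell)$. Consequently

$$
\frac J\alpha=\frac1{1+\sum_{j=1}^\ell\alpha s_j},\qquad
\rho_i=\frac{\alpha s_i}{1+\sum_{j=1}^\ell\alpha s_j}.\tag{3}
$$

## 3 Power series approximation

### 3.1 General results

We keep the convention of Ref. [13],

$$
\rho_i=\sum_{n\ge0}\rho_{i,n}\alpha^n,\qquad J=\sum_{n\ge0}J_n\alpha^{n+1},
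$$

and denote the sums over $n\le K$ by $\rho_i^{(K)}$ and $J^{(K)}$.

**Main result.** *There is a deterministic algorithm that, for any hopping rates, any $K\ge2$ and any $0<\varepsilon\le1/2$, computes all $\rho_{i,n}$ and $J_n$ with $1\le i\le L$ and $n\le K$, each with error at most $\varepsilon$, using*

$$
L\,\big[K\ell\ln(L/\varepsilon)\big]^{O(K)}\tag{4}
$$

*bit operations.*

In arbitrary units of time, the error at order $n$ is $\varepsilon/(\min_i\omega_i)^n$. The algorithm reads only $O(K^2\ln(KL/\varepsilon))$ binary digits of each $\sigma_i$. The exponent of $L$ is optimal, because the profile has $L$ entries.

The first step is to show that $K$ particles suffice. Put

$$
R=2048\,(\sqrt L+\ell).
$$

In Appendix A we prove that, for $n\ge1$, the difference $s_i^{[n+1]}-s_i^{[n]}$ extends analytically to the complex disc $|\alpha|<8/R$, where

$$
\big|s_i^{[n+1]}-s_i^{[n]}\big|\le3\,(R|\alpha|/2)^n.\tag{5}
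$$

Thus $s_i^{[n]}$ converges for $|\alpha|<2/R$ to an analytic function, which equals $s_i$ for positive $\alpha$ by Section 2.3. Since $s_i^{[1]}=\sigma_i$,

$$
|s_i|\le4,\qquad\big|s_i-s_i^{[K]}\big|\le3(R|\alpha|)^K\qquad\text{for }|\alpha|\le1/R.\tag{6}
$$

On this disc the denominators in Eq. (3) differ from 1 by at most $1/512$. Cauchy's inequalities then give $|\rho_{i,n}|\le5R^{n-1}$ and $|J_n|\le2R^n$. Summing the tails, we obtain for $0<R\alpha\le1/2$ the truncation bounds

$$
\big|\rho_i-\rho_i^{(K)}\big|\le10\,\alpha(R\alpha)^K,\qquad
\big|J-J^{(K)}\big|\le4\,\alpha(R\alpha)^{K+1}.\tag{7}
$$

By Eq. (6), replacing $s_i$ with $s_i^{[K]}$ in Eq. (3) leaves every coefficient with $n\le K$ unchanged.

### 3.2 Analytical solution for a second-order coefficient

As an illustration, take $\ell=K=2$. Equation (1) gives

$$
D_2(1)+D_2(2)=w_2(1)+w_2(2)+\big(B-w_2(0)\big)^+,\qquad B=w_1(3)+\big(w_1(4)-w_2(1)\big)^+.
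$$

The last term has mean $\alpha\langle B^2\rangle/2+O(\alpha^2)$, so Eq. (3) yields

$$
J_2=(\sigma_1+\sigma_2)^2-\sigma_3^2-\frac{\sigma_4^2(\sigma_3+\sigma_4)}{\sigma_1+\sigma_4}.
$$

For the rates $1.88,\,1.52,\,1.09,\,1.38$ this is $-0.1122$, in agreement with the benchmark table of Ref. [13].

### 3.3 Iterative solution for higher-order coefficients

For general $K$, we arrange the jump times in rows $k=1,\dots,K$ and columns $t$:

$$
X_k(t)=T_k\big(t+(K-k)\ell\big),\qquad w_{k,t}=w_k\big(t+(K-k)\ell\big).
$$

Equation (1) becomes

$$
X_k(t)=\max\{X_k(t-1),X_{k-1}(t)\}+w_{k,t},\tag{8}
$$

with the second entry omitted for $k=1$. All $X_k$ vanish at $t_0=-(K-1)\ell-1$, and column $L$ is reached after $N=L+(K-1)\ell+1$ steps.

We call $g_k=X_k-X_{k-1}\ge0$, for $k=2,\dots,K$, the *gaps*. They form a Markov chain. In a step with weights $w_1,\dots,w_K$, the increments $D_k$ of $X_k$ and the new gaps $g'_k$ are

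$$
D_1=w_1,\qquad D_k=(D_{k-1}-g_k)^++w_k,\qquad g_k'=(g_k-D_{k-1})^++w_k.\tag{9}
$$

The mean of $D_K$ at column $i$ is $s_i^{[K]}$. A single pass through the columns thus gives the whole profile, provided that we can store the distribution of the gaps compactly.

## 4 Dependence of the dwell times on the gaps

Fix an integer $m\ge\ln(2KN^2)$, which will control the precision, and put $Q=K\ell+3m$. Start Eq. (8) at any column with gaps $g$ and run it for at most $N$ steps. Let $f\in[0,1]$ be a function of the increments of $X_K$, and put $v(g)=\langle f\rangle$.

**Smoothness estimate.** *Let $1\le j<K$ and $G>0$, and let $\Delta_\delta$ be the forward difference with step $\delta$ in the variable $g_{j+1}$. For all rates and all values of the other gaps,*

$$
|\Delta_\delta^m v(g)|\le4\cdot2^{-m}\qquad\text{if}\quad g_{j+1}\ge G,\quad0\le\delta\le\frac G{96Km\sqrt Q}.\tag{10}
$$

The gap $g_{j+1}$ separates a front group, rows $1,\dots,j$, from a rear group. The front group must lose almost all of its lead before it can obstruct the rear group. We divide this loss into $m$ stages and show that each stage absorbs one finite difference.

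Distributing differences over stages is a familiar device in the theory of analytic semigroups [21]. Rescaling weights at a small cost in total variation is also known; see for example Ref. [22]. The work here is to construct a clock for which both devices apply with arbitrary rates.

### 4.1 Lag behind a schedule

Relabel the starting column as $0$ and choose the origin of time so that $X_j(0)=0$. Put

$$
H=\frac G{6Km},\qquad h=\frac HQ,\qquad\tau=5KH,\qquad\eta=4^{-m}.
$$

The condition on $\delta$ reads $\delta\le H/(16\sqrt Q)$.

For a cell $c=(k,t)$ whose weight has mean $\sigma_c$, define $p_c=\sigma_c/(\sigma_c+h)$. We allow a time $\mu_t=hp_{K,t}\in[0,h]$ for column $t$, and define the *lag* $\Lambda_{k,t}=X_k(t)-\mu_1-\dots-\mu_t$. Then

$$
\Lambda_c=a_c+w_c,\qquad a_{k,t}=\max\{\Lambda_{k,t-1}-\mu_t,\ \Lambda_{k-1,t}\}.\tag{11}
$$

For a single weight, $\sigma/h=p/(1-p)$ gives

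$$
\big\langle e^{p+p^2/2-w/h}\big\rangle=(1-p)e^{p+p^2/2}\le1,\qquad
\big\langle e^{(1-2p)w/h-p}\big\rangle=\frac{e^{-p}}{1-p+p^2/(1-p)}\le1.
$$

Consider sums over an interval of cells in one row. By Markov's inequality, except with probability $2e^{-3m}$, the sum $\sum(w_c-hp_c)$ lies between $\frac h2\sum p_c^2-3mh$ and $2\sum p_cw_c+3mh$. The sequence $p_{k,t}$ is a translate of $p_{K,t}$ by at most $K\ell$ columns, so $\sum hp_c$ and $\sum\mu_t$ differ by at most $K\ell h$. Therefore

$$
\frac h2\sum p_c^2-H\ \le\ \sum(w_c-\mu_t)\ \le\ 2\sum p_cw_c+H.\tag{12}
$$

We call the weights *typical* if Eq. (12) holds for every interval in every row. This fails with probability at most $2KN^2e^{-3m}\le\eta$. Note that $\eta\le1/16$ and $KN\eta\le1$.

For typical weights, following a row in Eq. (11) gives

$$
a_{k,t'}\ge a_{k,t}+\frac h2\sum_{t\le r<t'}p_{k,r}^2-2H,\qquad t\le t'.\tag{13}
$$

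The lag is thus almost increasing, and we use it as our clock.

### 4.2 The front group at a given lag

Order the cells in rows $1,\dots,j$ and columns $t\ge1$ coordinatewise. A *state* $\xi=(A,b)$ consists of an upward-closed set $A$ of active cells and numbers $b_c\in[-\infty,0]$ for $c\in A$, with $b_c=0$ at the minimal cells of $A$. A state generates lags on $A$ from fresh weights by

$$
\Lambda_c=a_c+w_c,\qquad a_{k,t}=\max\{b_{k,t},\ \Lambda_{k,t-1}-\mu_t,\ \Lambda_{k-1,t}\},\tag{14}
$$

where terms referring to inactive cells are omitted. Equation (13) remains valid on $A$.

For $\lambda\ge0$, let $Y_\lambda$ be the array with entries $(\Lambda_c-\lambda)^+$ on $A$ and zero elsewhere. Fix a function $F\in[0,1]$ of such arrays, and write $V_\xi(\lambda)=\langle F(Y_\lambda)\rangle$. We need two operations on states.

**(a) Advancing by $s\ge0$.** Let $A'$ be the upward closure of $\{c\in A:\Lambda_c>s\}$. At its minimal cells put $b'_c=0$. At its other cells, let $b'_c+s$ be the maximum of $b_c$ and of the terms in Eq. (14) that come from $A\setminus A'$. This defines a random state $\xi_s=(A',b')$.

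A given value of $A'$ occurs exactly when $\Lambda_c\le s$ on $A\setminus A'$ and $\Lambda_c>s$ at the minimal cells of $A'$. Condition on this event and on the weights in $A\setminus A'$. At each minimal cell of $A'$, the value $a_c\le s$ is then known. By lack of memory, the overshoots $\Lambda_c-s$ at these cells are independent exponentials with means $\sigma_c$. The other weights in $A'$ are unaffected. Hence the lags $\Lambda_c-s$ on $A'$ have the law generated by $\xi_s$, and

$$
V_\xi(s+\lambda)=\langle V_{\xi_s}(\lambda)\rangle.\tag{15}
$$

This argument does not use the condition $b_c=0$ at the minimal cells of $A$.

**(b) Forgetting.** Let $[\xi]$ be the state obtained by replacing each $b_c$ with $\max\{b_c,-2H\}$. Every active cell can be reached from a minimal one by moving along a row and then along a column. For typical weights, Eq. (13) therefore gives $a_c\ge-2H$ throughout $A$, so the replacement changes no lag. Thus

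$$
|V_\xi(\lambda)-V_{[\xi]}(\lambda)|\le\eta.\tag{16}
$$

### 4.3 One finite difference

We now show that, for every state $\xi$, the laws of $[\xi_\tau]$ and $[\xi_{\tau+\delta}]$ are close in total variation:

$$
d_{\rm TV}\big([\xi_\tau],[\xi_{\tau+\delta}]\big)\le\tfrac14.\tag{17}
$$

Generate $a_c,\Lambda_c$ from $\xi$ with weights $w$. Generate $\tilde a_c,\tilde\Lambda_c$ from the same state with weights defined successively by

$$
\tilde w_c=w_c+\min\{\theta_cw_c,\,e_c\},\qquad\theta_c=\frac{\delta p_c}{KH},\qquad e_c=a_c+\delta-\tilde a_c.
$$

The second system is slowed down until it is exactly $\delta$ behind the first. Put $d_c=\Lambda_c+\delta-\tilde\Lambda_c$. Induction gives $0\le e_c\le\delta$ and $d_c=(e_c-\theta_cw_c)^+$. Moreover, $e_c\le d_{c'}$ if a predecessor $c'$ attains the maximum defining $a_c$.

*The two systems reach the same state.* Trace maximizing predecessors back from $c$ until the maximum is attained by a value of $b$. This gives a path $\gamma$ made of at most $K$ row intervals, and

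$$
d_c\le\delta\Big(1-\frac1{KH}\sum_{c'\in\gamma}p_{c'}w_{c'}\Big)^+.
$$

For typical weights, applying Eq. (12) to each interval gives

$$
\Lambda_c\le2\sum_{c'\in\gamma}p_{c'}w_{c'}+K(H+h).
$$

It follows that

$$
d_c>0\ \Rightarrow\ \Lambda_c<4KH,\qquad e_c>0\ \Rightarrow\ a_c<4KH.\tag{18}
$$

For the second implication, either $a_c=b_c\le0$ or we apply the first one to the maximizing predecessor.

Hence $\max\{\tilde\Lambda_c-\delta,4KH\}=\max\{\Lambda_c,4KH\}$ at every active cell. Lags below $4KH\le\tau-2H$ affect neither the active set of $[\xi_\tau]$ nor its values of $b$. For typical $w$, the state $[\xi_\tau]$ computed from $w$ therefore equals $[\xi_{\tau+\delta}]$ computed from $\tilde w$.

*The two sets of weights have similar laws.* Cells with $\sigma_c=0$ are unchanged. At any other cell, given the preceding weights, $x=w_c/\sigma_c$ is mapped to $\psi(x)=x+\min\{\theta_cx,e_c/\sigma_c\}$. This is an increasing bijection of $[0,\infty)$. The relative entropy of the law of $\psi(x)$ with respect to the unit exponential law is

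$$
\langle\psi(x)-x-\ln\psi'(x)\rangle=\langle\psi'(x)-1-\ln\psi'(x)\rangle\le\tfrac12\theta_c^2\,\mathbb 1_{e_c>0},
$$

where we integrated by parts.

Suppose that $w$ is typical, and consider the first and last cells of a row that have $e_c>0$. Both satisfy $-2H\le a_c<4KH$. By Eq. (13), the sum of $p_c^2$ from the first to the last is at most $(8K+8)Q+1\le13KQ$. Summing over rows and including atypical weights gives

$$
\Big\langle\sum_cp_c^2\,\mathbb 1_{e_c>0}\Big\rangle\le13K^2Q+KN\eta\le14K^2Q.
$$

By the chain rule, the relative entropy of the law of $\tilde w$ with respect to that of $w$ is at most $7\delta^2Q/H^2\le7/256$. Pinsker's inequality bounds their total variation distance by $\sqrt{7/512}<1/8$. Adding the probability $\eta$ of atypical weights proves Eq. (17).

### 4.4 Higher finite differences

Let $q_r$ be the supremum of $|\Delta_\delta^rV_\xi(\lambda)|$ over all states and all $\lambda\ge r\tau$, with differences taken in $\lambda$. Equation (15) gives

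$$
\Delta_\delta^rV_\xi(\lambda)=\big\langle\Delta_\delta^{r-1}V_{\xi_{\tau+\delta}}(\lambda-\tau)\big\rangle-\big\langle\Delta_\delta^{r-1}V_{\xi_\tau}(\lambda-\tau)\big\rangle.
$$

By Eq. (16), forgetting changes each term on the right by at most $2^{r-1}\eta$. Equation (17) then yields $q_r\le q_{r-1}/2+2^r\eta$. Since $q_0\le1$,

$$
q_m\le2^{-m}+\tfrac43\,2^m\eta=\tfrac73\,2^{-m}.\tag{19}
$$

The actual front group obeys Eq. (14) with all its cells active, $b_{k,1}=X_k(0)-\mu_1\le0$, and $b_c=-\infty$ elsewhere. Advancing it by $s=0$ shows that its function $V(\lambda)=\langle F(Y_\lambda)\rangle$ is an average of functions $V_\xi(\lambda)$. Hence $|\Delta_\delta^mV(\lambda)|\le q_m$ for $\lambda\ge m\tau$.

Finally, consider the rear group. Row $j+1$ starts with lag $g_{j+1}$. For typical weights, Eq. (12) gives

$$
\Lambda_{j+1,t-1}-\mu_t\ge\lambda:=g_{j+1}-2H\qquad\text{for all }t\ge1.
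$$

In the recursion for this row we may then replace $\Lambda_{j,t}$ with $\max\{\Lambda_{j,t},\lambda\}=\lambda+(Y_\lambda)_{j,t}$. After this replacement, the rear lags minus $g_{j+1}$ depend on $g_{j+1}$ only through $Y_\lambda$.

Choose $F(Y_\lambda)$ to be the average of $f$ over the rear weights in this modified system. Then $|v(g)-V(g_{j+1}-2H)|\le\eta$. Since $G-2H\ge m\tau$, we obtain $|\Delta_\delta^mv|\le q_m+2^m\eta\le4\cdot2^{-m}$. This proves Eq. (10).

### 4.5 Piecewise polynomial approximation

From here through Section 5.2, we take a unit of time in which all means, including $\sigma_0$, are at most 1. For $t<i$, let $u_{t,i}(g)$ be the mean of $D_K(i)$ given gaps $g$ at column $t$.

Equation (9) gives $D_K\le w_1+\dots+w_K$, and the recursion (8) does not increase distances in the maximum norm. Hence

$$
0\le u_{t,i}\le K,\qquad|u_{t,i}(g)-u_{t,i}(\bar g)|\le2\|g-\bar g\|_1.\tag{20}
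$$

Likewise, changing the weights from $w$ to $\bar w$ changes a dwell time by at most $2\|w-\bar w\|_1$.

We use a geometric mesh, as in $hp$ finite-element methods [23]. Put $P=\lceil96K\sqrt Q\rceil$. Cover $[0,2Nm]$ by the interval $[0,2^{-m})$ followed by consecutive intervals $[G,G+G/P)$. This takes $O(Pm)$ intervals. A *box* is a product of $K-1$ of them.

We use Whitney's inequality with Sendov's constant [24]: a continuous function $\phi$ on a compact interval $I$ is uniformly within $6\sup|\Delta_\delta^m\phi(x)|$ of a polynomial of degree less than $m$. The supremum is over $x,x+m\delta\in I$.

Apply Eq. (10) to $f=\min\{D_K(i)/(Km),1\}$. The cutoff changes the mean dwell time by at most $\sum_k\langle(w_{k,i}-m)^+\rangle\le Ke^{-m}$. As a function of any one gap on $[G,G+G/P]$, the function $u_{t,i}$ is therefore within $25Km\,2^{-m}$ of a polynomial of degree less than $m$. On the first interval the same follows from Eq. (20).

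On a box, let $I_k$ denote interpolation in $g_k$ at $m$ Chebyshev nodes. Its norm is at most $1+(2/\pi)\ln m\le m$, so $\|u_{t,i}-I_ku_{t,i}\|_\infty\le(1+m)\,25Km\,2^{-m}$. Telescoping over $k$ gives

$$
\|u_{t,i}-I_2\cdots I_Ku_{t,i}\|_\infty\le\kappa:=50K^2m^K2^{-m}.\tag{21}
$$

Call two probability distributions on the union of the boxes *equivalent* if they give the same integral, over every box, to every monomial of degree less than $m$ in each gap. By Eq. (21), equivalent distributions give the same mean of every $u_{t,i}$ to within $2\kappa$.

## 5 The algorithm

### 5.1 Advancing by one column

We first compute all $s_i^{[K]}$ to a prescribed accuracy $\zeta$. Round the means to $m$ binary digits, which changes the answers by at most $2KN2^{-m}$.

The algorithm stores a probability distribution $\nu_t$ on finitely many gap vectors, starting from the point mass at $g=0$ in column $t_0$. It obtains $\nu_t$ from $\nu_{t-1}$ in four steps.

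**(a) Replace the exponential density by a polynomial.** Write $w_k=\sigma_{k,t}x_k$, where $\sigma_{k,t}$ is the mean of $w_{k,t}$. Give each $x_k$ the density on $[0,m]$ proportional to the Taylor polynomial of $e^{-x}$ of degree $8m$. On this interval the polynomial is at least $e^{-x}$ and exceeds it by at most $m^{8m+1}/(8m+1)!\le e^{-8m}$. The new variable can thus be coupled to a unit exponential with mean absolute difference $O(me^{-m})=O(2^{-m})$.

**(b) Discretize.** For each point $g$ of $\nu_{t-1}$, divide $[0,m]^K$ according to which of the inequalities $g_k\ge D_{k-1}$ hold and which box contains $g'$. Each piece is a convex set defined by at most $5K$ affine inequalities, on which $g'$ and $D_K$ are affine. Discard pieces of zero volume. Barycentric subdivision splits each remaining piece into at most $(5K)^K$ simplices.

Parametrize each simplex by the unit cube, using $y\mapsto(y_1,y_1y_2,\dots,y_1\cdots y_K)$ followed by an affine map. Apply the Gauss–Legendre rule with $5mK$ nodes in each variable. Its nodes are interior and its weights are positive.

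The density times any required monomial in $g'$, or times $D_K$, has total degree at most $9mK$. The Jacobian adds at most $K-1$ to the degree in each variable, so the rule is exact. We obtain a finitely supported probability distribution equivalent to that of $g'$. For $t\ge1$ we also output the mean of $D_K$, to $m$ binary places, as the estimate of $s_t^{[K]}$.

**(c) Round.** Replace the coordinates of the points by non-negative dyadic rationals within $2^{-m}$. Replace their probabilities by non-negative dyadic rationals that sum to 1, with total absolute change at most $2^{-m}$. Only this much precision is needed in step (b).

**(d) Recombine [19].** In each box, consider the non-negative masses on the existing points that reproduce all $m^{K-1}$ moments. These include the total mass, so the solutions form a non-empty polytope. A vertex of this polytope has at most $m^{K-1}$ non-zero masses. Choosing one vertex in every box defines $\nu_t$.

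A gap grows by at most $m+1$ per column, so all points remain inside the mesh.

### 5.2 Accuracy and cost

For $t<i$, the Markov property says that $u_{t-1,i}(g)$ is the mean of $u_{t,i}(g')$ after an exact step. By Eq. (20) and the bound following it, steps (a) and (c) change this mean by $O(K2^{-m})$. Steps (b) and (d) change it by at most $2\kappa$ each. Hence

$$
\Big|\int u_{t,i}\,d\nu_t-\int u_{t-1,i}\,d\nu_{t-1}\Big|=O(\kappa).
$$

Every $\nu_t$ is a probability distribution, so this bound is the same at every column and errors are never amplified.

At $t=t_0$ the integral equals $s_i^{[K]}$. At $t=i-1$ it is within $O(K2^{-m})$ of the output. Every output therefore has error $O(NK^2m^K2^{-m})$. This is below $\zeta$ for

$$
m=\big\lceil C\,\big(K\ln K+\ln(N/\zeta)\big)\big\rceil,\tag{22}
$$

with $C$ a sufficiently large absolute constant. This choice also ensures $m\ge K$ and $m\ge\ln(2KN^2)$.

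The numbers of boxes, stored points, simplices and quadrature nodes are all $(\ell m)^{O(K)}$. Faces of the pieces are found by enumerating subsets of their $5K$ inequalities. Gauss nodes and weights are computed to the required precision by polynomial-time root finding. A vertex of a rational polytope can be found in polynomial time and has polynomial bit length [25]. Step (c) resets the bit lengths at every column, so they do not accumulate.

The complete pass therefore takes $N(\ell m)^{O(K)}$ bit operations.

### 5.3 Extracting the coefficients

Return to the units $\min_i\omega_i=1$. Let $\alpha_*$ be the largest power of $1/2$ satisfying

$$
5\,(K+3)!\,[(K+1)R]^{K+1}\alpha_*\le\varepsilon.\tag{23}
$$

For each of the values $\alpha=\alpha_*,2\alpha_*,\dots,(K+1)\alpha_*$ we have $R\alpha\le1/2$. Run the pass with time unit $1/\alpha$ and accuracy $\zeta=\alpha_*^{K+1}$. The means are then $1,\alpha\sigma_1,\dots,\alpha\sigma_L$. They are very unequal, which is harmless because Eq. (10) holds for arbitrary rates.

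By Eq. (6), the pass returns non-negative estimates of $\alpha s_i\in[0,1]$ with error at most $4\alpha(R\alpha)^K$. Inserting them in Eq. (3) multiplies this error by at most $\ell+1$. Together with Eq. (7), this gives the values of the polynomials $\rho_i^{(K)}$ and $J^{(K)}/\alpha$ at the $K+1$ nodes, with error at most $5(R\alpha)^{K+1}$.

We now interpolate these polynomials, which have degree at most $K$. The Lagrange basis polynomials for the nodes $1,\dots,K+1$ have coefficients of modulus at most $(K+2)!$. The error in the coefficient of $\alpha^n$, for $n\le K$, is thus at most

$$
\alpha_*^{-n}\,(K+1)\,(K+2)!\cdot5\,[(K+1)R\alpha_*]^{K+1}\le\varepsilon.
$$

Equations (22) and (23) give $m=O(K^2\ln(KL/\varepsilon))$. There are $K+1$ passes, each with $N\le KL+1$ columns, so the total cost is that of Eq. (4). This completes the proof of the main result.

## 6 Applications

### 6.1 Density profiles on long lattices

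Fix $\ell$ and $c>0$, and take $\varepsilon=L^{-c}$. By Eq. (4), every order $K=o(\ln L/\ln\ln L)$ is reached in time $L^{1+o(1)}$. Orders $K=O(\ln L/\ln\ln L)$ are reached in polynomial time. In this range, enumerating configurations takes polynomial time only for bounded $K$.

The truncation bound turns this into a statement about the true steady state. Fix also $0<\chi<1/2$ and suppose that $\alpha\le L^{-1/2-\chi}$. Then $R\alpha=O(L^{-\chi})$, and we may use Eq. (7) with $K=\lceil c/\chi\rceil+1$. We obtain the current and the entire density profile with guaranteed error $O(L^{-c})$, in time $L(\ln L)^{O(1)}$.

The number of particles need not be bounded in this regime. For comparable hopping rates and $\alpha=L^{-1/2-\chi}$, its mean is of order $L^{1/2-\chi}$.

### 6.2 Exact coefficients of the current

By Eq. (1), $s_i^{[K]}$ involves only the rates at sites up to $i+(K-1)\ell$. Equations (3) and (6) then show that $J_0,\dots,J_K$ depend only on the first $\min\{L,K\ell\}$ hopping rates. They can be found exactly by running TASEPy on that many sites, at a cost bounded independently of $L$. A similar stabilization of coefficients is known for the TASEP with one slow bond [26].

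## 7 Discussion and conclusion

We have reduced the cost of the order-$K$ density profile from $\Theta(L^K)$ to $L$ times a power of $\ln(L/\varepsilon)$, for fixed $K$ and $\ell$ and arbitrary hopping rates. The saving comes from describing particles by time gaps instead of positions. However irregular the rates are, mean dwell times vary smoothly with a gap on a scale proportional to that gap, up to logarithmic factors.

The result has three limitations. First, the coefficients are obtained to a requested number of digits, whereas the recursion of Ref. [13] is exact in exact arithmetic. Second, we do not list the coefficients of individual configurations, since that list alone has length $\Theta(L^K)$. Third, the constants are large and have not been optimized. The algorithm has not been implemented, and we do not claim that it is faster than TASEPy at the lengths of typical genes.

Choosing the boxes adaptively is a natural route to a practical version. It remains open whether the steady-state profile can be computed at a comparable cost when $\alpha$ is held fixed as $L$ grows.

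## A Effect of removing the first particle

Here we prove Eq. (5). Compare the system of particles $1,\dots,n+1$ with the system of particles $2,\dots,n+1$, using the same weights. The dwell times of the last particle at site $i$ have means $s_i^{[n+1]}$ and $s_i^{[n]}$, and neither depends on $w_1(0)$. By Eq. (2), both lie in $[0,W]$, where

$$
W=\sum_{k=1}^{n+1}w_k\big(i+(n+1-k)\ell\big),\qquad\langle W^2\rangle^{1/2}\le\sqrt2\,(n+1).
$$

Iterating Eq. (1) expresses each jump time as a maximum of sums of weights along paths. A path visits cells $(k,x)$ with $x\ge0$, and steps from $(k,x)$ to $(k,x+1)$ or $(k+1,x-\ell)$. It starts at $(1,0)$ in the first system and at $(2,0)$ in the second. We call the weights at $x=0$ initiation weights and the others hopping weights.

Put $S(x)=\sum_{1\le z\le x}\sigma_z$, and define

$$
M_k=\max_{x\le L}\Big|\sum_{z=1}^x\big(w_k(z)-\sigma_z\big)\Big|,\qquad Z=n(\ell+1)+4\sum_{k=1}^{n+1}M_k.
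$$

Each change of row repeats $\ell+1$ sites. The mean hopping weight of a path ending at $(n+1,x)$ therefore lies between $S(x)$ and $S(x)+n(\ell+1)$. Its deviation from the mean is at most $2\sum_kM_k$. Two paths with the same endpoints thus differ in hopping weight by at most $Z$.

In each system, and for each endpoint, there is a path that visits every initiation cell. A maximizing path can therefore miss initiation weights of total at most $Z$. Choose four maximizing paths, ending at $(n+1,i-1)$ and $(n+1,i)$ in the two systems, and write $y_k=w_k(0)$. If $y_2+\dots+y_{n+1}>4Z$, all four paths pass through a common initiation cell. Splitting them at that cell shows that the two dwell times are equal.

Averaging first over the hopping weights, we obtain

$$
s_i^{[n+1]}-s_i^{[n]}=\alpha^n\int_{[0,\infty)^n}e^{-\alpha\sum_ky_k}\,\phi(y)\,dy,\qquad|\phi(y)|\le\big\langle W\,\mathbb 1_{\sum_ky_k\le4Z}\big\rangle,
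$$

where $\phi$ does not depend on $\alpha$. Put $r=8/R$. For complex $|\alpha|\le r$, the right-hand side is bounded in modulus by

$$
\Big\langle W\,\frac{(4|\alpha|Z)^n}{n!}\,e^{4rZ}\Big\rangle\le\Big(\frac{|\alpha|}r\Big)^n\langle W^2\rangle^{1/2}\big\langle e^{16rZ}\big\rangle^{1/2}.\tag{24}
$$

For a hopping weight and $|\lambda|\le1/2$,

$$
\langle e^{\lambda(w-\sigma)}\rangle=\frac{e^{-\lambda\sigma}}{1-\lambda\sigma}\le e^{\lambda^2}.
$$

Doob's inequality with $\lambda=\pm1/(2\sqrt L)$ gives $\Pr(M_k>x)\le2e^{1/4}e^{-x/(2\sqrt L)}$, and hence $\langle e^{M_k/(4\sqrt L)}\rangle\le1+2e^{1/4}$.

The $M_k$ are independent, $64r\le1/(4\sqrt L)$ and $16r(\ell+1)\le1/16$. Therefore

$$
\langle e^{16rZ}\rangle\le\big[e^{1/16}(1+2e^{1/4})\big]^{n+1}\le4^{n+1}.
$$

This shows that the integral is dominated on $|\alpha|\le r$, and so is analytic inside the disc. It also bounds Eq. (24) by

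$$
\sqrt2\,(n+1)\,2^{n+1}(|\alpha|/r)^n\le3\,(4|\alpha|/r)^n=3\,(R|\alpha|/2)^n,
$$

which is Eq. (5).
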